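\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{mainThm}{Theorem}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{IntroConj}{Conjecture}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sord}{S^{\mathrm{ord}}}
\newcommand{\Sfol}{S_{\mathrm{fol}}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Closed leaves on unitary Shimura varieties]{Closed leaves of the natural foliation on unitary Shimura varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Andr\'e--Oort type of de Shalit and Goren on the integral subvarieties of the natural foliation on a unitary Shimura variety modulo $p$. It fails for every imaginary quadratic field, every odd inert prime and every signature $(n,m)$ with $0<m<n$. In signature $(m+1,m)$ we show that every formal leaf at an ordinary point is approximated to any order by smooth closed leaves. An important ingredient is the existence of Hasse invariants on Ekedahl--Oort strata. We also prove an approximation theorem for all nonsingular $p$-closed foliations of rank one on non-complete quasi-projective varieties over $\overline{\mathbb{F}}_p$.
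\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The reduction modulo $p$ of a Shimura variety can carry foliations with no counterpart in characteristic zero. For a unitary Shimura variety of signature $(n,m)$ and an inert prime $p$, de Shalit and Goren \cite{dSG} construct such a foliation of rank $m^2$. They relate it to Moonen's generalized Serre--Tate coordinates \cite{MoonenST} and to Shimura varieties of parahoric level, and they extend the construction in \cite{GdS}.

Two kinds of smooth closed leaves are found in \cite{dSG}: Shimura subvarieties of signature $(m,m)$, and the components of one Ekedahl--Oort stratum. The authors conjecture that there are no others, see Conjecture \ref{Conj}. Formal leaves of a $p$-closed foliation are plentiful, so this predicts a very strong global constraint on them.

We show that the conjecture is false in all cases, see Theorem \ref{Thm:Main}. In signatures $(m+1,m)$ and $(n,1)$ we prove more: smooth closed leaves can be found with any prescribed jets, see Theorems \ref{Thm:Approx} and \ref{Thm:BlowUp}. We are not aware of an earlier counterexample.

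\subsection{The conjecture}

\subsubsection{} Fix an imaginary quadratic field $E$, an odd prime $p$ inert in $E$, an embedding of $\cO_E/p$ into $k=\overline{\mathbb{F}}_p$, and an integer $N\geq 3$ prime to $p$. For $0<m<n$ let $S=S_{n,m}$ be the moduli scheme over $k$ of principally polarized abelian schemes $A$ of dimension $n+m$, with a compatible $\cO_E$-action of signature $(n,m)$ and an $\cO_E$-linear trivialization of $A[N]$. It is smooth of dimension $nm$, and the geometric special fiber studied in \cite{dSG} is a union of its connected components.

The Hodge bundle decomposes as $\omega=P\oplus Q$, where $\cO_E$ acts through the fixed embedding on $P$, of rank $n$, and through its conjugate on $Q$, of rank $m$. Verschiebung gives maps $V:P\to Q^{(p)}$ and $V:Q\to P^{(p)}$. Let $S_\sharp\subset S$ be the open subset where the first is surjective, and let $P_0$ be its kernel there. The open set $S_\sharp$ contains the ($\mu$-)ordinary locus $\Sord$, where $V^2:Q\to Q^{(p^2)}$ is invertible. The \emph{natural foliation} $\cF\subset T_{S_\sharp}$ is the annihilator of $P_0\otimes Q$ under the Kodaira--Spencer isomorphism $P\otimes Q\simeq\Omega^1_S$.

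\subsubsection{} Let $X$ be a smooth $k$-scheme and $\cF\subset T_X$ a subbundle, with annihilator $\cF^\perp\subset\Omega^1_X$. An \emph{integral subvariety} of $X$ is a smooth connected \emph{closed} subvariety $Y\subset X$ with $T_Y=\cF|_Y$. The components of a certain Ekedahl--Oort stratum $\Sfol\subset S_\sharp$ are integral subvarieties of $S_\sharp$.

\begin{IntroConj}[de Shalit--Goren \cite{dSG}]\label{Conj}
Every integral subvariety of $S_\sharp$ is a component of $\Sfol$, or a component of the intersection of $S_\sharp$ with an embedded Shimura variety of signature $(m,m)$.
\end{IntroConj}

The stratum $\Sfol$ contains no ordinary point. Along a Shimura subvariety of signature $(m,m)$, every fiber of $A$ has an isogeny factor of signature $(n-m,0)$, which is supersingular. We therefore call an integral subvariety \emph{non-special} if it contains an ordinary point $y$ such that $A_y$ has no supersingular isogeny factor of dimension $n-m$. Any non-special integral subvariety of $S_\sharp$ contradicts Conjecture \ref{Conj}.

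\subsection{Main results}

\begin{mainThm}\label{Thm:Main}
For all $E,p,N$ and $0<m<n$, there are infinitely many non-special integral subvarieties of $S_\sharp$. In particular Conjecture \ref{Conj} is false.
\end{mainThm}

\subsubsection{} A \emph{formal leaf} at $x\in X(k)$ is a formally smooth closed formal subscheme of $\operatorname{Spf}\widehat{\cO}_{X,x}$, of dimension $\operatorname{rk}\cF$, on which the forms in $\cF^\perp$ vanish. Let $T\subset X(k)$ be finite. We say that $(X,\cF)$ \emph{satisfies approximation at $T$} if the following holds. Given formal leaves $\widehat{Y}_x$ for $x\in T$ and an integer $\nu\geq1$, there is a disjoint union $Y$ of finitely many integral subvarieties of $X$ which agrees with $\widehat{Y}_x$ modulo $\fm_x^\nu$ for every $x\in T$.

\begin{mainThm}\label{Thm:Approx}
If $n=m+1$, then $(S_\sharp,\cF)$ satisfies approximation at every finite set of ordinary points. Moreover, every ordinary point lies on infinitely many integral subvarieties of $S_\sharp$.
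\end{mainThm}

\subsubsection{} The foliation extends without singularities to a modification $S^\sharp\to S$, see Theorem \ref{Thm:dSG}. One might hope to repair the conjecture by asking for subvarieties that are closed and smooth in $S^\sharp$. For $m=1$ this does not work.

\begin{mainThm}\label{Thm:BlowUp}
If $m=1$, then $(S^\sharp,\cF)$ satisfies approximation at every finite set of points, and $S^\sharp$ has infinitely many non-special integral subvarieties.
\end{mainThm}

This follows from a general result about foliations.

\begin{mainThm}\label{Thm:RankOne}
Let $X$ be a smooth connected quasi-projective variety over $\overline{\mathbb{F}}_p$ which is not projective. Let $\cF\subset T_X$ be a subbundle of rank one that is closed under $p$-th powers. Then $(X,\cF)$ satisfies approximation at every finite set of points.
\end{mainThm}

\begin{Rem}
Theorem \ref{Thm:RankOne} is false for projective $X$. If $\cF$ is spanned by an invariant vector field on an abelian surface, then an integral subvariety is a curve of genus one, and a simple abelian surface contains no such curve.
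\end{Rem}

\begin{Rem}
We do not decide whether the analogue of Conjecture \ref{Conj} holds on $S^\sharp$ when $m\geq2$. Nor do we treat leaves that remain smooth on a compactification. For $m\geq 2$ and $n\geq m+2$, our examples lie in a Shimura subvariety of signature $(m+1,m)$.
\end{Rem}

\subsection{The proofs}

\subsubsection{} Suppose that $\cF^\perp$ has a basis $du_1,\dots,du_c$ on an open set $W\subset X$. For any functions $w_i$, the equations $u_i=w_i^p$ cut out a smooth leaf which is closed in $W$. Taking $w_i$ with poles of high order controls its closure. This use of $p$-th powers goes back to Abhyankar, and we use it much as Kedlaya does in his construction of finite \'etale maps to affine space \cite{Kedlaya}. It yields a leaf that is closed in $X$ as soon as there are $c$ sections of an ample line bundle on a compactification with no common zero on $X\smallsetminus W$. The difficulty is to make $W$ large enough for $c$ sections to suffice.

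\subsubsection{} For Theorem \ref{Thm:Approx} we have $c=m$, and $S_\sharp$ consists of $m+1$ Ekedahl--Oort strata, the smallest being $\Sfol$. We show that the $u_i$ exist on the ordinary part of a Zariski neighborhood of the whole of $\Sfol$. This allows us to combine the $m+1$ Hasse invariants of Boxer \cite{Boxer} and Goldring--Koskivirta \cite{GK} into the $m$ sections that we need.

For Theorem \ref{Thm:RankOne} we use Bertini's theorem to arrange that no component of $X\smallsetminus W$ is complete. The last section then comes from the fact that Jacobians over $\overline{\mathbb{F}}_p$ have only torsion points. Section \ref{Sec:Example} gives an explicit pencil of integral curves on a Picard modular surface in characteristic $5$.

\section{Preliminaries}
In Section \ref{Sub:Foliation} we describe $\cF$ in terms of de Rham cohomology, and in Section \ref{Sub:Hasse} we recall Hasse invariants. In Section \ref{Sub:Monodromy} we find ordinary points that lie on no Shimura subvariety of signature $(m,m)$.

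\subsection{The foliation}\label{Sub:Foliation}
Let $S^\sharp\to S$ be the projective morphism classifying subbundles of $P$ of rank $n-m$ that are killed by $V$.

\begin{Thm}[\cite{dSG}]\label{Thm:dSG}
The open set $S_\sharp$ is a union of Ekedahl--Oort strata, and the stratum $\Sfol\subset S_\sharp$ has dimension $m^2$. The scheme $S^\sharp$ is smooth and contains $S_\sharp$ as a dense open subset. The bundle $\cF$ extends to a subbundle of $T_{S^\sharp}$ which is closed under brackets and $p$-th powers.
\end{Thm}

\subsubsection{} Let $H=H^1_{\mathrm{dR}}(A/S)$, with its Gauss--Manin connection $\nabla$ and its perfect horizontal pairing $\langle\,,\rangle$. Write $H=H_1\oplus H_2$ according to the action of $\cO_E$, with $P\subset H_1$ and $Q\subset H_2$. The pairing puts $H_1$ and $H_2$ in duality, and $P$ is the annihilator of $Q$. The Kodaira--Spencer isomorphism is $x\otimes y\mapsto\langle\nabla x,y\rangle$.

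The map $V:H\to H^{(p)}$ is horizontal for the canonical connection on a Frobenius pullback. Its kernel is Lagrangian, and $V(H_1)=Q^{(p)}$ and $V(H_2)=P^{(p)}$. Thus $K=H_1\cap\ker V$ is a $\nabla$-stable subbundle of rank $n$, and the formula
\[
\beta(x,Vy)=\langle x,y\rangle\qquad(x\in K,\ y\in H_2)
\]
defines a perfect horizontal pairing $\beta:K\otimes P^{(p)}\to\cO_S$. On $S_\sharp$ we have $P_0=K\cap P$.

\begin{Lem}\label{Lem:DeRham}
Over $S_\sharp$ the following hold.
\begin{enumerate}
\item The map $V:Q\to P^{(p)}$ is injective on every fiber, and its image is the annihilator of $P_0$ under $\beta$. In particular, on every fiber the kernel of $V:\omega\to\omega^{(p)}$ is $P_0$.
\item The map $T_{S_\sharp}\to\mathcal{H}om(P_0,K/P_0)$ induced by $\nabla$ is surjective with kernel $\cF$.
\end{enumerate}
\end{Lem}
\begin{proof}
An element $x$ of a fiber of $K$ lies in $P$ if and only if $\langle x,Q\rangle=0$, that is, if and only if $\beta(x,V(Q))=0$. Since $P_0$ has rank $n-m$, this proves (1). The surjectivity of $V:P\to Q^{(p)}$ gives $K+P=H_1$, so $K/P_0\simeq H_1/P\simeq Q^\vee$. Under this identification the map in (2) is dual to the inclusion $P_0\otimes Q\subset\Omega^1_S$.
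\end{proof}

\subsection{Recollections on Hasse invariants}\label{Sub:Hasse}
Let $S^\ast$ be the minimal compactification of $S$. It is projective, and a power of $\det\omega$ extends to an ample line bundle $\lambda$ on it, see \cite[Theorem 7.2.4.1]{Lan}. The Ekedahl--Oort strata $S_w\subset S$ are equidimensional, and the closure of a stratum in $S$ is a union of strata, see \cite{VW}. The stratum $\Sord$ is dense, see \cite{Wedhorn}.

\begin{Thm}[\cite{Boxer}, \cite{GK}]\label{Thm:Hasse}
Let $S_w$ be an Ekedahl--Oort stratum with reduced closure $Z_w$ in $S^\ast$. Some positive power of $\lambda$ has a section over $Z_w$ whose nonvanishing locus meets $S$ exactly in $S_w$.
\end{Thm}

\subsection{Monodromy}\label{Sub:Monodromy}
Toroidal compactifications identify the connected components in characteristic $p$ with those in characteristic zero, at every level prime to $p$, see \cite[Theorem 6.4.1.1, Corollary 6.4.1.2]{Lan}. We need two standard consequences.

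First, no component of $S$ is proper, because an indefinite Hermitian space over $E$ of dimension at least three is isotropic. Second, let $\ell\neq p$ be split in $E$ and write the Tate module of $A$ as $\Lambda\oplus\Lambda^\vee(1)$. By strong approximation, the geometric monodromy group of each component of $S$ contains an open subgroup of $\operatorname{SL}(\Lambda)$.

\begin{Lem}\label{Lem:Chebotarev}
The points $x\in\Sord(k)$ such that $A_x$ has no supersingular elliptic isogeny factor are Zariski dense in $S$.
\end{Lem}
\begin{proof}
Let $U\subset\Sord$ be a nonempty connected open subset, and descend $U$ and $A$ with its structures to a finite field. Let $\Gamma\subset\operatorname{GL}(\Lambda)\times\mathbb{Z}_\ell^\times$ be the image of the arithmetic fundamental group, the second coordinate being the cyclotomic character.

Let $x$ be a closed point with residue field $\mathbb{F}_q$ such that $A_x$ has a supersingular elliptic factor over $k$. Then Frobenius has an eigenvalue $\alpha$ for which $\alpha^2/q$ is a root of unity. Replacing $\alpha$ by $q/\alpha$ if necessary, we may assume that $\alpha$ is an eigenvalue on $\Lambda$. Since $\alpha$ has degree at most $2(n+m)$ over $\mathbb{Q}$, the order of $\alpha^2/q$ divides an integer $M$ that does not depend on $x$. Hence Frobenius lies in
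\[
\{(\gamma,\chi)\in\Gamma:\det(\gamma^{2M}-\chi^M)=0\}.
\]
The complement of this set is open and stable under conjugation. It is nonempty because $\Gamma$ contains an open subgroup of $\operatorname{SL}(\Lambda)\times\{1\}$. By the Chebotarev density theorem it contains a Frobenius element.
\end{proof}

\section{A criterion for approximation}
In this section $X$ is a smooth $k$-scheme and $\cF\subset T_X$ is a nonzero subbundle of corank $c\geq1$. We reduce approximation to the construction of $c+1$ sections of an ample line bundle.

\subsection{First integrals}
A \emph{system of first integrals} on an open subset $W\subset X$ consists of functions $u_1,\dots,u_c\in\cO(W)$ whose differentials form a basis of $\cF^\perp|_W$.

\begin{Lem}\label{Lem:Formal}
Let $u_1,\dots,u_c$ be a system of first integrals near $x$. The formal leaves at $x$ are exactly the formal subschemes defined by ideals $(u_1-\gamma_1^p,\dots,u_c-\gamma_c^p)$, where $\gamma_i\in\widehat{\cO}_{X,x}$ and $\gamma_i(x)^p=u_i(x)$. There are infinitely many which are distinct modulo $\fm_x^{p+1}$.
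\end{Lem}
\begin{proof}
Such an ideal defines a formal leaf because $d(u_i-\gamma_i^p)=du_i$. Conversely, the ring of a formal leaf $\widehat{Y}$ is a power series ring over $k$ in which $du_i=0$, so $u_i$ is a $p$-th power there. Lifting the roots gives elements $\gamma_i$ such that $\widehat{Y}$ is contained in the formal leaf they define. The two are formally smooth of the same dimension, hence equal.

For the last claim, let $z\in\fm_x$ be such that $dz,du_1,\dots,du_c$ are independent at $x$. Take $\gamma_1=u_1(x)^{1/p}+\epsilon z$ with $\epsilon\in k$, and take the other $\gamma_i$ constant.
\end{proof}

\subsection{The criterion}

\begin{Prop}\label{Prop:Criterion}
Suppose that $X$ is open in a projective $k$-scheme $\Xbar$ with an ample line bundle $\cO(1)$. Let $s,g_1,\dots,g_c$ be sections over $\Xbar$ of positive powers of $\cO(1)$ such that:
\begin{enumerate}
\item the nonvanishing locus $W$ of $s$ is contained in $X$ and carries a system of first integrals;
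\item the sections $s,g_1,\dots,g_c$ have no common zero on $X$.
\end{enumerate}
Then $(X,\cF)$ satisfies approximation at every finite subset $T\subset W(k)$. Every point of $W(k)$ lies on infinitely many integral subvarieties of $X$.
\end{Prop}
\begin{proof}
After taking powers we may assume that all the sections belong to $H^0(\Xbar,\cO(1))$. Let $u_1,\dots,u_c$ be the first integrals. By Lemma \ref{Lem:Formal}, the given formal leaves are defined by elements $\gamma_{i,x}$ for $x\in T$. Choose $M$ so large that each $s^{pM-1}u_i$ extends to a section $v_i$ of $\cO(pM-1)$ over $\Xbar$, and that the map
\[
H^0(\Xbar,\cO(M-1))\to\prod_{x\in T}\cO_{X,x}/\fm_x^\nu,\qquad\tau\mapsto\tau/s^{M-1},
\]
is surjective. We can then choose sections $\tau_i$ such that the functions
\[
w_i=\frac{g_i^M+s\tau_i}{s^M}\in\cO(W)
\]
satisfy $w_i\equiv\gamma_{i,x}$ modulo $\fm_x^\nu$ for all $x\in T$.

Let $Y\subset W$ be defined by the equations $u_i=w_i^p$. Their differentials are the $du_i$, so $Y$ is smooth with $T_Y=\cF|_Y$. By construction it agrees with the given formal leaves modulo $\fm_x^\nu$. Finally, the section
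\[
s^{pM}(w_i^p-u_i)=(g_i^M+s\tau_i)^p-sv_i
\]
is defined on all of $\Xbar$, and it equals $g_i^{pM}$ where $s=0$. By (2), these $c$ sections have no common zero on $X\smallsetminus W$. Their zero locus in $X$ is therefore $Y$, so $Y$ is closed in $X$.

The last assertion follows by taking $\nu=p+1$ and using Lemma \ref{Lem:Formal}.
\end{proof}

\section{The case of signature $(m+1,m)$}
In Sections \ref{Sub:Strata} and \ref{Sub:Integrals} we assume that $n=m+1$, so that $L=P_0$ is a line bundle on $S_\sharp$ and $\cF$ has corank $m$. We describe the strata of $S_\sharp$, construct first integrals, and prove Theorem \ref{Thm:Approx}. In Section \ref{Sub:General} we deduce Theorem \ref{Thm:Main}.

\subsection{The strata}\label{Sub:Strata}
The $p$-rank of $A_x$ is twice the stable rank of $V^2$ on the fiber of $Q$ at $x$. For $0\leq j\leq m$ let $S_j\subset S_\sharp$ be the reduced locus where it equals $2j$. Thus $S_m=\Sord$, and $S_0\cup\dots\cup S_j$ is closed in $S_\sharp$.

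\begin{Lem}\label{Lem:Strata}
Each $S_j$ is a single Ekedahl--Oort stratum, and $S_0=\Sfol$. For $j\geq1$, the closure of $S_j$ contains $S_{j-1}$.
\end{Lem}
\begin{proof}
Let $x\in S_j(k)$. The \'etale and multiplicative parts of $A_x[p]$, with their $\cO_E$-actions, are determined by $j$. The local-local part has dimension $g=2(m-j)+1$ and height $2g$, and it has $a$-number one by Lemma \ref{Lem:DeRham}(1). Its Dieudonn\'e module is thus generated by one element $e$, which we may take to be an eigenvector for $\cO_E$. The elements
\[
e,\ Fe,\dots,F^ge,\ Ve,\dots,V^{g-1}e
\]
form a basis, and after rescaling $e$ we have $V^ge=F^ge$. The eigenvalue of $e$ is determined by the signature. So $A_x[p]$ with its $\cO_E$-action depends only on $j$. In the unitary case this determines the Ekedahl--Oort stratum, see \cite[Theorem 6.7]{MoonenWeyl}. Hence each nonempty $S_j$ is a stratum, and $\Sfol$ is one of them.

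Suppose that $S_j\neq\Sfol$ contains $\Sfol$ in its closure, as is the case for $j=m$. By Theorem \ref{Thm:Hasse}, the boundary of $S_j$ in $S_\sharp$ has pure dimension $\dim S_j-1$. Choose a component of this boundary that meets $\Sfol$. Its generic point lies in some $S_i$ with $i<j$. Since closures of strata are unions of strata, $S_i$ lies in the closure of $S_j$, has dimension $\dim S_j-1$, and contains $\Sfol$ in its closure.

Starting from $S_m$, this process reaches $\Sfol$ after exactly $nm-m^2=m$ steps. The index therefore drops by one at each step.
\end{proof}

\begin{Lem}\label{Lem:Sections}
Let $T\subset\Sord(k)$ be finite. There are sections $h_0,\dots,h_m$ over $S^\ast$ of positive powers of $\lambda$ with the following properties.
\begin{enumerate}
\item The section $h_j$ has no zero on $S_j$, and vanishes on $S_i$ for $i<j$.
\item The section $h_0$ has no zero on $T$, and vanishes on $S^\ast\smallsetminus S_\sharp$.
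\end{enumerate}
\end{Lem}
\begin{proof}
Let $Z_j$ be the reduced closure of $S_j$ in $S^\ast$, and let $\overline{h}_j$ be the section over $Z_j$ given by Theorem \ref{Thm:Hasse}. Since $\lambda$ is ample, a power of $\overline{h}_j$ lifts to $S^\ast$. Any such lift satisfies (1) by Lemma \ref{Lem:Strata}.

For (2), let $C=S^\ast\smallsetminus S_\sharp$ with its reduced structure. The $p$-rank zero locus of $S$ is proper by semistable reduction, see \cite{Oort}, so $Z_0\subset S$. Hence $\overline{h}_0$ vanishes at all points of $Z_0\cap C$. A power of it vanishes on the scheme-theoretic intersection, and so extends by zero to $Z_0\cup C$. Extend it further by nonzero values on $T$, which is disjoint from $Z_0\cup C$, and lift a power of the result to $S^\ast$.
\end{proof}

\subsection{First integrals near the smallest stratum}\label{Sub:Integrals}
Restricting $\beta$ to $L\otimes L^{(p)}$ gives a section $b$ of $L^{-(p+1)}$ over $S_\sharp$. At a point of $S_\sharp$, the map $V^2$ is invertible on $Q$ if and only if $V(Q)$ does not contain $L^{(p)}$. By Lemma \ref{Lem:DeRham}(1), the nonvanishing locus of $b$ is therefore $\Sord$. We put
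\[
\mathcal{E}=L^{-1}\otimes(P/L),
\]
a vector bundle of rank $m$ on $S_\sharp$.

\begin{Lem}\label{Lem:Integrals}
An affine open subset $W\subset\Sord$ on which $\mathcal{E}$ is free carries a system of first integrals.
\end{Lem}
\begin{proof}
Since $W$ is affine, there is an isomorphism $P|_W\simeq L^{\oplus(m+1)}$ whose zeroth summand is the given subbundle $L$. A local generator of $L$ then gives a basis of $P$, and hence a horizontal basis of $P^{(p)}$. Let $e_0,\dots,e_m$ be the dual basis of $K$ under $\beta$, which is also horizontal.

Since $b$ is invertible on $W$, the line $L\subset K$ is spanned by a unique vector of the form $e_0+\sum_{i\geq1}u_ie_i$. Changing the generator of $L$ multiplies all the $e_i$ by the same unit, so the functions $u_i$ are defined on all of $W$. We have
\[
\nabla\Big(e_0+\sum_i u_ie_i\Big)=\sum_i e_i\otimes du_i,
\]
and $e_1,\dots,e_m$ give a basis of $K/L$. The result now follows from Lemma \ref{Lem:DeRham}(2).
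\end{proof}

\begin{Lem}\label{Lem:Filtration}
The bundle $\mathcal{E}|_{S_0}$ has a filtration by subbundles with graded pieces $L^{p^{2i}-1}$ for $1\leq i\leq m$.
\end{Lem}
\begin{proof}
At a point of $S_0$, the semilinear operator $V$ on $\omega$ is nilpotent, and its kernel is the line $L$. Thus $V^r:\omega\to\omega^{(p^r)}$ has constant corank $r$ for $0\leq r\leq2m+1$. As $S_0$ is reduced, its kernel $\omega_r$ is an $\cO_E$-stable subbundle of rank $r$. For $r\geq2$ the map
\[
V:\omega_r/\omega_{r-1}\to(\omega_{r-1}/\omega_{r-2})^{(p)}
\]
is injective on fibers, hence an isomorphism. It follows that $\omega_r/\omega_{r-1}\simeq L^{p^{r-1}}$, and that $\cO_E$ acts on it as on $P$ exactly when $r$ is odd. So $P$ has a filtration beginning with $L$ whose graded pieces are $L,L^{p^2},\dots,L^{p^{2m}}$.
\end{proof}

\begin{Prop}\label{Prop:Neighborhood}
Let $T\subset\Sord(k)$ be finite. There is a section $a$ over $S^\ast$ of a positive power of $\lambda$, with nonvanishing locus $U$, such that $S_0\cup T\subset U\subset S_\sharp$ and $U\cap\Sord$ carries a system of first integrals.
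\end{Prop}
\begin{proof}
Let $h_0$ be as in Lemma \ref{Lem:Sections}. Its nonvanishing locus $U_0\subset S_\sharp$ is affine and contains $Z=S_0\sqcup T$ as a closed subscheme. In particular $S_0$ is affine, so the filtration of Lemma \ref{Lem:Filtration} splits. We obtain over $Z$ an isomorphism
\[
\bigoplus_{i=1}^mL^{p^{2i}-1}\to\mathcal{E},
\]
which extends to a homomorphism $\phi$ over $U_0$.

The closed subset of $U_0$ where $\phi$ is not invertible is disjoint from $Z$. Choose $f\in\cO(U_0)$ which vanishes on this subset and equals $1$ on $Z$. For large $r$ the section $h_0^rf$ extends to $S^\ast$, and we let $a$ be $h_0$ times such an extension. Then $U$ is the affine open subset of $U_0$ where $f\neq0$, and $\phi$ is an isomorphism over $U$.

The set $U\cap\Sord$ is the nonvanishing locus of $b$ in $U$, so it is affine and $L^{p+1}$ is trivial on it. Since $p+1$ divides $p^{2i}-1$, the bundle $\mathcal{E}$ is free on $U\cap\Sord$. We conclude by Lemma \ref{Lem:Integrals}.
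\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Approx}]
Given $T$, choose $h_0,\dots,h_m$ as in Lemma \ref{Lem:Sections} and $a$ as in Proposition \ref{Prop:Neighborhood}. After taking powers they are sections of the same power of $\lambda$. Put
\[
s=ah_m,\qquad g_j=ah_{j-1}+h_j^2\quad(1\leq j\leq m).
\]
The nonvanishing locus of $s$ in $S^\ast$ is $U\cap\Sord$. It contains $T$ and carries a system of first integrals.

Let $z\in S_j$ be a zero of $s$. If $a(z)=0$, then $j\geq1$ because $S_0\subset U$, and $g_j(z)=h_j(z)^2\neq0$. If $a(z)\neq0$, then $h_m(z)=0$, so $j<m$. In this case $h_{j+1}(z)=0$, and $g_{j+1}(z)=a(z)h_j(z)\neq0$. Thus $s,g_1,\dots,g_m$ have no common zero on $S_\sharp$. The theorem follows from Proposition \ref{Prop:Criterion} with $X=S_\sharp$ and $\Xbar=S^\ast$.
\end{proof}

\subsection{General signature}\label{Sub:General}
Now let $n>m$ be arbitrary, and put $r=n-m-1$ and $S'=S_{m+1,m}$. Fix an elliptic curve $E_0$ over $k$ with an $\cO_E$-action of signature $(1,0)$ and an $\cO_E$-linear trivialization of $E_0[N]$. It is supersingular because $p$ is inert. The rule $A'\mapsto A'\times E_0^r$ defines a morphism $\iota:S'\to S$.

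\begin{Lem}\label{Lem:Embedding}
The morphism $\iota$ is a closed immersion. It takes integral subvarieties of $S'_\sharp$ to integral subvarieties of $S_\sharp$.
\end{Lem}
\begin{proof}
The morphism is proper, since a factor of an abelian variety with good reduction has good reduction. It is unramified by the Kodaira--Spencer isomorphism. It remains to check injectivity on points.

Let $\gamma:A'\times E_0^r\to A''\times E_0^r$ be an isomorphism preserving all the structures, and let $e',e''$ be the inclusions of the same factor $E_0$ into the two sides. Pulling back the polarization defines a positive definite integral quadratic form $q$ on $\operatorname{Hom}(E_0,A''\times E_0^r)$. We have $q(\gamma e')=q(e'')=1$, so $q(\gamma e'-e'')\leq4<N^2$. But $\gamma e'-e''$ kills $E_0[N]$, so it is divisible by $N$ and hence zero. Thus $\gamma$ is the identity on $E_0^r$, and it induces an isomorphism $A'\simeq A''$ of the orthogonal complements.

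Along $\iota$ the bundle $Q$ is unchanged, while $P$ acquires a summand which is spanned by horizontal sections and killed by $V$. Hence $\iota^{-1}(S_\sharp)=S'_\sharp$, and by Lemma \ref{Lem:DeRham}(2) the foliation of $S'_\sharp$ maps into $\cF$. Both have rank $m^2$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lem:Chebotarev} there is an ordinary point $x\in S'(k)$ such that $A'_x$ has no supersingular elliptic factor. By Theorem \ref{Thm:Approx}, it lies on infinitely many integral subvarieties of $S'_\sharp$. Their images under $\iota$ are distinct integral subvarieties of $S_\sharp$ by Lemma \ref{Lem:Embedding}. They contain the ordinary point $\iota(x)$, where the largest supersingular isogeny factor has dimension $n-m-1$. So they are non-special.
\end{proof}

\begin{Rem}
The point $x$ can be taken in any component of $S'$. We therefore obtain examples on the Shimura variety of any principally polarized lattice having $\cO_E^{\,r}$ as an orthogonal summand, in particular the standard one.
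\end{Rem}

\section{Foliations of rank one}
In this section we prove Theorem \ref{Thm:RankOne} and deduce Theorem \ref{Thm:BlowUp}. Let $(X,\cF)$ be as in Theorem \ref{Thm:RankOne}. We may assume that $d=\dim X\geq2$. Choose a normal projective compactification $\Xbar$ whose boundary $\Delta=\Xbar\smallsetminus X$ has pure codimension one, and a very ample line bundle $\cO(1)$ on $\Xbar$. By hypothesis $\Delta$ is nonempty.

\subsection{Two lemmas on divisors}
We will use Bertini's irreducibility theorem, which holds in every characteristic. If an irreducible variety maps to a projective space with image of dimension at least two, then the preimage of a general hyperplane is irreducible, see \cite[Th\'eor\`eme 6.3]{Jouanolou}.

\begin{Lem}\label{Lem:Bertini}
Let $\mathcal{L}$ be a line bundle on a dense open subset $X_0\subset\Xbar$, generated by a finite-dimensional space of sections $\Gamma_0$. Let $\Gamma$ be the span of the products $g^pf$ with $g\in H^0(\Xbar,\cO(1))$ and $f\in\Gamma_0$. Then the zero locus in $X_0$ of a general element of $\Gamma$ is irreducible, and its closure in $\Xbar$ meets $\Delta$.
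\end{Lem}
\begin{proof}
Let $\psi$ be the morphism from $X_0$ to projective space defined by $\Gamma$, and let $\Delta_0$ be a component of $\Delta$. Fix a rational trivialization of $\mathcal{L}$. Choose $f\in\Gamma_0$ of minimal order along $\Delta_0$, and choose $g$ not vanishing identically on $\Delta_0$. Then $g^pf$ has minimal order along $\Delta_0$ among the elements of $\Gamma$. So $\psi$ extends over the generic point of $\Delta_0$, and the functions $(g'/g)^p$ for $g'\in H^0(\Xbar,\cO(1))$ are among its affine coordinates there. Hence $\psi$ is generically finite, and it is not constant on $\Delta_0$.

Let $X'$ be the closure of the graph of $\psi$, which is projective over $\Xbar$. The preimage in $X'$ of a general hyperplane is irreducible, and it meets both $X_0$ and the strict transform of $\Delta_0$. Its image in $\Xbar$ is the closure of the zero locus in question.
\end{proof}

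\begin{Lem}\label{Lem:Cut}
Let $B\subset\Xbar$ be a reduced closed subscheme of pure dimension $\delta\geq1$, all of whose irreducible components meet $\Delta$. Then there are $\delta$ sections over $\Xbar$ of positive powers of $\cO(1)$ whose common zeros on $B$ lie in $\Delta$.
\end{Lem}
\begin{proof}
Choose a finite set $\Sigma\subset B\cap\Delta$ meeting every component of $B$. Suppose that $\delta\geq2$, and let $g$ be a general section of a high power of $\cO(1)$ vanishing on $\Sigma$. For a component $B'$ of $B$, the zero locus of $g$ on $B'\smallsetminus\Sigma$ is irreducible by Bertini's theorem. The zero locus on $B'$ has pure dimension $\delta-1\geq1$, so it is irreducible too, and it meets $\Sigma$. By induction we may therefore assume that $\delta=1$.

Let $\pi:\widetilde{B}\to B$ be the normalization. Every line bundle of degree zero on a smooth connected projective curve over $\overline{\mathbb{F}}_p$ is torsion. So some power of $\pi^\ast\cO(1)$ has a section $g$ whose zero set is exactly $\pi^{-1}(\Sigma)$.

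At two points above the same point of $B\smallsetminus\Sigma$, the values of $g$ differ by a root of unity. After replacing $g$ by a power, they agree. Then $g^{p^e}$ descends to $B$ for large $e$, since the Frobenius power kills the nilpotents of the conductor subscheme. A further power lifts to $\Xbar$ by ampleness.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:RankOne} and \ref{Thm:BlowUp}}

\begin{Prop}\label{Prop:RankOneOpen}
Let $T\subset X(k)$ be finite. There is a section $s$ over $\Xbar$ of a positive power of $\cO(1)$, with nonvanishing locus $W$, such that:
\begin{enumerate}
\item we have $T\subset W\subset X$, and $W$ carries a system of first integrals;
\item every irreducible component of $\Xbar\smallsetminus W$ meets $\Delta$.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $\cF$ is a subbundle closed under brackets and $p$-th powers, $\cF^\perp$ is Zariski locally generated by exact forms, see \cite{Ekedahl}. Give $\cO(pM)$ its canonical connection $\nabla$. We multiply local first integrals by $p$-th powers of sections to clear their poles. This gives an integer $M$ and a finite-dimensional space $\Phi\subset H^0(X,\cO(pM))$ such that the $\nabla f$ for $f\in\Phi$ lie in, and generate, $\cF^\perp(pM)$.

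The bundle $\cF^\perp$ has rank $d-1$. By a dimension count, for general $f_1,\dots,f_{d-2}\in\Phi$ the sections $\nabla f_i$ are independent on an open set $X_0\supset T$ whose complement in $X$ has codimension at least two. The sections
\[
\rho(f)=\nabla f_1\wedge\dots\wedge\nabla f_{d-2}\wedge\nabla f\qquad(f\in\Phi)
\]
of a twist of $\det\cF^\perp$ generate this line bundle over $X_0$. The same formula defines $\rho(g^pf)$, and $\rho(g^pf)=g^p\rho(f)$.

By Lemma \ref{Lem:Bertini}, there is a combination $f_{d-1}$ of products $g^pf$ such that $\rho(f_{d-1})$ has no zero on $T$ and has irreducible zero locus in $X_0$, whose closure $R$ meets $\Delta$. The zero locus in $X$ has pure codimension one, so it equals $R\cap X$.

Choose $\sigma\in H^0(\Xbar,\cO(1))$ with no zero on $T$ and with irreducible zero locus $R'$. This locus meets $\Delta$ because $\dim\Delta\geq1$. Dividing $f_1,\dots,f_{d-1}$ by the appropriate powers of $\sigma^p$ gives a system of first integrals on
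\[
W_0=\Xbar\smallsetminus(\Delta\cup R\cup R').
\]
For large $e$, the sections of $\cO(e)$ over $\Xbar$ that vanish on $\Delta\cup R\cup R'$ generate $\cO(e)$ over $W_0$. Apply Lemma \ref{Lem:Bertini} to this space, and let $s$ be a general element of the resulting $\Gamma$. It has no zero on $T$. Its zero locus is the union of $\Delta$, $R$, $R'$ and one more irreducible set meeting $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:RankOne}]
Given $T$, choose $s$ as in Proposition \ref{Prop:RankOneOpen}. Lemma \ref{Lem:Cut}, applied to the zero locus of $s$, gives sections $g_1,\dots,g_{d-1}$ such that $s,g_1,\dots,g_{d-1}$ have no common zero on $X$. Since $\cF$ has corank $d-1$, Proposition \ref{Prop:Criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:BlowUp}]
When $m=1$ the foliation has rank one. By Theorem \ref{Thm:dSG}, each component of $S^\sharp$ is smooth and quasi-projective, and surjects onto a component of $S$. It is therefore not projective, see Section \ref{Sub:Monodromy}, and Theorem \ref{Thm:RankOne} applies. By Lemma \ref{Lem:Formal}, every point then lies on infinitely many integral subvarieties. Those through a point given by Lemma \ref{Lem:Chebotarev} are non-special.
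\end{proof}

\section{An example}\label{Sec:Example}
The constructions above use sections of large degree. In this section we exhibit an explicit pencil of integral curves for $E=\mathbb{Q}(\sqrt{-3})$, $p=5$ and $(n,m)=(2,1)$.

\subsection{Picard curves in characteristic five}

\subsubsection{} Let $M\subset\mathbb{A}^3$ be the open set of $(u,v,w)$ with $u^2,v^2,w^2$ distinct. On $M$ the four quantities
\[
x_1=u+v+w,\quad x_2=u-v-w,\quad x_3=-u+v-w,\quad x_4=-u-v+w
\]
are distinct and have sum zero. Put $f=\prod_i(x-x_i)$. The curve $y^3=f(x)$ has genus three, and its Jacobian has an $\cO_E$-action with
\[
P=\langle dx/y^2,\ x\,dx/y^2\rangle,\qquad Q=\langle dx/y\rangle.
\]
Adding level structures gives a finite \'etale cover $\widetilde{M}\to M$ and a morphism $\widetilde{M}\to S$. Its codifferential is given by multiplication of differentials, which maps $P\otimes Q$ isomorphically onto the space $\langle dx^2/f,\ x\,dx^2/f\rangle$ of invariant quadratic differentials. The morphism is therefore smooth, with open image $S^\circ$.

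\subsubsection{} Consider the morphisms $M\to\mathbb{P}^1$ given by
\[
t=\frac{u^{-2}-v^{-2}}{u^{-2}-w^{-2}}=\frac{w^2(v^2-u^2)}{v^2(w^2-u^2)},\qquad J=\frac{(t^2-t+1)^3}{t^2(t-1)^2}.
\]
Permuting the $x_i$ permutes $u^2,v^2,w^2$, so $J$ depends only on the curve with its automorphism of order three. By the Torelli theorem it descends to a morphism $J:S^\circ\to\mathbb{P}^1$.

\begin{Prop}
We have $S^\circ\subset S_\sharp$. For all but finitely many $c\in k$, the connected components of $J^{-1}(c)$ are integral subvarieties of $S_\sharp$. Infinitely many of them are non-special.
\end{Prop}
\begin{proof}
The map $V$ is given by the Cartier operator. We have
\[
(a_0+a_1x)\,dx/y^2=y^{-5}(a_0+a_1x)f\,dx,
\]
and the coefficient of $x^4$ in $(a_0+a_1x)f$ is $a_0$. So the Cartier operator takes this form to $a_0^{1/5}dx/y$. Thus $S^\circ\subset S_\sharp$, the line $P_0$ is spanned by $x\,dx/y^2$, and $\cF^\perp$ corresponds to $x\,dx^2/f$. Taking residues at the $x_i$, we see that the pullback of $\cF^\perp$ is spanned by
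\[
\vartheta=\sum_i\frac{x_i\,dx_i}{f'(x_i)}.
\]
The sum $\sum_ix_i^j/f'(x_i)$ vanishes for $j=1,2$, and equals $\sum_ix_i=0$ for $j=4$. So $\vartheta$ kills the translation field, the Euler field and $\sum_ix_i^3\partial_{x_i}$. The last field takes $u=(x_1+x_2-x_3-x_4)/4$ to $3u(u^2+v^2+w^2)-2u^3$, and similarly for $v$ and $w$. Hence $\vartheta$ kills
\[
D=u^3\partial_u+v^3\partial_v+w^3\partial_w.
\]
Since $D(u^{-2})=D(v^{-2})=D(w^{-2})=-2$, the form $dt$ also kills $D$, as well as the Euler field. It is therefore proportional to $\vartheta$. It has no zero where $uvw\neq0$, and $J$ is a separable function of $t$. So all but finitely many fibers of $J$ are smooth and tangent to $\cF$.

It remains to see that they are closed in $S_\sharp$. For $t\neq0,1,\infty$, the plane quartic
\[
w^2(v^2-u^2)=t\,v^2(w^2-u^2)
\]
meets the six lines $u=\pm v$, $v=\pm w$, $w=\pm u$ only at the four points $(1:\pm1:\pm1)$ and the three coordinate points. At the former, three of the $x_i$ collide. The limiting cover is unramified over the resulting node, so the Jacobian degenerates and there is no limit in $S$. At the latter, the $x_i$ collide in two pairs. The stable limit is a chain of three elliptic curves with $j$-invariant zero, which are supersingular. Its Jacobian has $a$-number three, so it does not lie in $S_\sharp$ by Lemma \ref{Lem:DeRham}(1).

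The last assertion follows from Lemma \ref{Lem:Chebotarev}.
\end{proof}

\end{document}
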